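# A Short Proof of Low-Regularity Local Well-Posedness for the Elastic Wave System

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Chen and Yu proved that the three-dimensional elastic wave system for admissible harmonic materials is locally well-posed when the divergence part of the displacement lies in $H^{3+}$ and the curl part lies in $H^{4+}$. We give a short proof of their theorem that quotes no Strichartz or decay estimate for variable coefficients. The geometry of the faster wave is controlled by one scalar transport equation and one elliptic equation on the plane. The Strichartz estimate then follows from a wave packet construction in which orthogonality requires only one tangential derivative.

## 1. Introduction

The displacement $U:\mathbb R^{1+3}\to\mathbb R^3$ of an admissible harmonic elastic material, in the sense of [2], satisfies
$$
\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla\operatorname{div}U=\operatorname{div}\big\{G(\nabla U)\,\mathrm{Id}+b_0\det(F)(F^{T})^{-1}\big\}. \tag{1.1}
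$$
Here $c_1>c_2>0$ and $b_0$ are constants, $G$ is a smooth scalar function, and $F=\mathrm{Id}+\nabla U$. We write $U=\phi+\psi$ for the Helmholtz decomposition, with $\operatorname{curl}\phi=0$ and $\operatorname{div}\psi=0$.

### 1.1. Main Result

Let $G^{jk}=\partial G/\partial(\partial_jU^k)$, and let $G_{\rm sym}$ be the symmetric part of this matrix. The region of hyperbolicity is
$$
\mathcal R=\{V\in\mathbb R^{3\times3}:\ (c_1^2-c_2^2)\,\mathrm{Id}+G_{\rm sym}(V)>0\}.
$$
Throughout, $\nabla$ is the spatial gradient and $\partial=(\partial_t,\nabla)$.

**Theorem 1.1** (An–Chen–Yu [2, Theorem 1.1]). *Let $3<N<7/2$, let $D_0>0$, and let $\mathcal K\subset\mathcal R$ be compact. There are $T,C>0$, depending only on $N,D_0,\mathcal K$ and the material, with the following property. Suppose that $\nabla U(0,\cdot)$ takes values in $\mathcal K$ and*
$$
\|(\phi,\partial_t\phi)(0)\|_{H^N\times H^{N-1}}+\|(\psi,\partial_t\psi)(0)\|_{H^{N+1}\times H^{N}}\le D_0 .
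$$
*Then (1.1) has a solution on $[0,T]\times\mathbb R^3$ with*
$$
\|(\phi,\partial_t\phi)\|_{L^\infty(H^N\times H^{N-1})}+\|(\psi,\partial_t\psi)\|_{L^\infty(H^{N+1}\times H^{N})}\le C, \tag{1.2}
$$
$$
\|\partial^2\phi\|_{L^2L^\infty}+\|\partial^3\psi\|_{L^2L^\infty}\le C. \tag{1.3}
$$
*It is the only solution for which these norms are finite. If the data lie in $H^\infty$, it is smooth on all of $[0,T]\times\mathbb R^3$.*

The hypothesis on the initial velocity is implicit in [2, Theorem 1.1]; compare [2, Section 5.3].

### 1.2. History of Previous Low-Regularity Results

For equations $\Box_{g(v)}v=Q(v)(\partial v,\partial v)$ in three dimensions, the energy method [8] requires data in $H^{5/2+}$. Bahouri–Chemin [4], Tataru [16] and Klainerman–Rodnianski [10] lowered this exponent by means of Strichartz estimates. Smith and Tataru [13] reached $H^{2+}$ with wave packets, and Wang [17] later did so with vector fields. Lindblad's example [11] shows that this range is sharp. Both methods have been extended to the compressible Euler equations [3, 5, 18].

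In elasticity the coefficients depend on $\nabla U$, so the threshold becomes $H^3$, where An, Chen and Yin [1] proved ill-posedness. The proof of Theorem 1.1 in [2] follows Wang's approach. It uses a foliation by cones whose initial leaves come from a Nash–Moser construction, a conformal change of metric, and a hierarchy of 38 steps of geometric estimates. It then invokes the conformal energy and decay arguments of [17]. We know of no other proof.

### 1.3. Proof Strategy and New Ingredients

Our overall scheme is that of Smith and Tataru [13]. We take from them the time cutoff in the nonlinear equation, the null hypersurfaces that start as planes, and the use of wave packets (see also [12]) and of overlap counts. Several other ideas are also borrowed:

- The decoupling of $\psi$, and the use of its flux through the null hypersurfaces of the faster wave, come from [2].
- The cancellation in (5.4) is a coordinate form of the renormalized Raychaudhuri equation of [10].
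- Frequency-dependent time intervals come from [4, 16].
- A $TT^*$ argument based on the size of the phase as a function of the direction appears in Szeftel [15].

The simplification, relative to [13] as well as to [2, 17], comes from three points.

1. **Orthogonality with a logarithmic loss.** Lemma 6.1 is a Bessel inequality that needs one tangential derivative of the packets, in $L^2$, and no transversal derivative. It loses $(\log\lambda)^{1/2}$ at frequency $\lambda$, which we recover on short time intervals.
2. **Very little geometry.** Because of Lemma 6.1, it is enough to bound one scalar $z$ in $W^{1,p}(\mathbb R^2)$. No curvature tensor, null structure system, or fractional Sobolev space on a hypersurface appears.
3. **Packets built from the exact optical function.** The metric is not smoothed in the parametrix, and the error is given by the one-line formula (6.7). On each short interval we match the Cauchy data at a time when all packets are almost flat.

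### 1.4. Paper Outline

Section 2 sets up the equations and the bootstrap assumption, and Section 3 proves the energy estimates. Section 4 reduces Theorem 1.1 to a Strichartz estimate. Section 5 controls the null hypersurfaces, and Section 6 proves the Strichartz estimate.

### 1.5. Notations and Standard Tools

For a symmetric matrix $b$, put $\Box_b=\partial_t^2-b^{jk}\partial_j\partial_k$. Repeated indices are summed, with $i,j,k\in\{1,2,3\}$ and $A,B,C\in\{1,2\}$. The inhomogeneous Littlewood–Paley projections are $P_\lambda$, $\lambda=1,2,4,\dots$. We fix
$$
s=N-1,\qquad \delta=\frac{s-2}{4}\in\Big(0,\frac18\Big),\qquad 1-\frac2p=\delta .
$$
Implicit constants may depend on $N,D_0,\mathcal K$ and the material. They never depend on $T$, on $\lambda$, or on the parameter $\mu$ introduced below. We always take $T\le1$ sufficiently small.

Besides the Sobolev, Morrey, Bernstein and Moser inequalities, we use three classical facts.

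**(F1)** A hyperbolic quasilinear wave system with scalar principal part and $H^\infty$ data has a unique local $H^\infty$ solution. Existence on a compact time interval persists under small changes of a parameter on which the equation depends smoothly, and the solution varies continuously in every $H^k$. See [9] and [7, Chapter 6].

**(F2)** If $\sigma$ is uniformly elliptic and bounded in $C^\delta(\mathbb R^2)$, and $D$ is the gradient on $\mathbb R^2$, then
$$
\|D^2v\|_{L^\infty}\lesssim\|\sigma^{AB}D_AD_Bv\|_{C^\delta}+\|Dv\|_{L^\infty},\qquad
\|D^2v\|_{L^p}\lesssim\|\sigma^{AB}D_AD_Bv\|_{L^p}+\|v\|_{L^p}.
$$
These are the interior estimates [6, Theorems 6.2 and 9.11], applied on unit discs.

**(F3)** A free wave $v$ of constant speed satisfies the Strichartz estimate $\|P_\lambda\partial v\|_{L^2([-1,1];L^\infty)}\lesssim\lambda^{1+2\delta}\|P_\lambda\partial v(0)\|_{L^2}$. See [14].

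## 2. The Elastic Wave Equations and the Bootstrap Assumption

### 2.1. The Equations with a Time Cutoff

By the Piola identity, the right side of (1.1) equals $\nabla[G(\nabla U)]$. We switch this term off in the past. Fix a smooth $\theta_0:\mathbb R\to[0,1]$ that vanishes on $(-\infty,-\frac12]$ and equals $1$ on $[0,\infty)$. For $\mu\in[0,1]$ put $\theta(t)=\mu\theta_0(t/T)$. On $J=[-T,T]$ we consider
$$
\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla\operatorname{div}U=\theta\,\nabla[G(\nabla U)], \tag{2.1}
$$
with the given data at $t=0$. For $\mu=1$ and $t\ge0$ this is (1.1).

The right side of (2.1) is a gradient, and $\partial_i\phi^k=\partial_k\phi^i$. Hence (2.1) implies
$$
\partial_t^2\psi=c_2^2\Delta\psi,\qquad \Box_a\phi^i=\theta\,G^{jk}\partial_i\partial_j\psi^k,\qquad a:=c_1^2\,\mathrm{Id}+\theta\,G_{\rm sym}(\nabla U). \tag{2.2}
$$

Conversely, take a smooth solution of (2.2) with $a$ uniformly positive and with the given data. Then $\operatorname{div}\psi=0$. With $\Omega_{ki}=\partial_k\phi^i-\partial_i\phi^k$, the second equation reads
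$$
\partial_t^2\phi^i-c_1^2\Delta\phi^i=\theta\,\partial_i[G(\nabla U)]+\theta\,G^{jk}\partial_j\Omega_{ki}.
$$
Taking the curl gives $\Box_a\Omega=O(|\nabla\Omega|)$. So $\Omega=0$, and (2.1) holds. We may therefore solve for $\psi$ first and then apply (F1) to $\phi$.

Set
$$
V=\nabla U,\qquad Y=\nabla^2\psi,\qquad W=(V,Y).
$$
By (2.2), $\Box_aU=\mathcal B(\theta,V)Y$ with $\mathcal B$ smooth. Differentiating in space, we obtain
$$
\Box_aV=f\,\partial W+f\,\partial W\,\partial W,\qquad \partial_t^2Y=c_2^2\Delta Y, \tag{2.3}
$$
where each $f$ is a smooth tensor-valued function of $(\theta,W)$.

### 2.2. The Bootstrap Assumption

Unless stated otherwise, $U\in C^\infty(J;H^\infty)$ is a solution of (2.1) with data as in Theorem 1.1, and we assume
$$
\|\partial W\|_{L^2(J;C^\delta)}\le1. \tag{2.4}
$$
Then $|W(t,x)-W(0,x)|\le T^{1/2}$. Thus $W$ is bounded, $V$ stays in a fixed compact subset of $\mathcal R$, and, since $0\le\theta\le1$,
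$$
c_2^2\,\mathrm{Id}\le a\lesssim\mathrm{Id}. \tag{2.5}
$$
Define $m(t)=T^{-1/2}+\|\partial W(t)\|_{C^\delta}$. Then
$$
\int_Jm^2\,dt\lesssim1,\qquad\int_Jm\,dt\lesssim T^{1/2},\qquad|\nabla a|\lesssim m,\qquad|\partial_ta|\lesssim m+T^{-1}. \tag{2.6}
$$

## 3. Energy Estimates on Constant-Time Hypersurfaces

Let $b=a$ or $b=c_2^2\,\mathrm{Id}$, and put $\mathsf e=\frac12\big((\partial_tv)^2+b(\nabla v,\nabla v)\big)$. Then
$$
\partial_t\mathsf e-\partial_j(b^{jk}\partial_tv\,\partial_kv)=\partial_tv\,\Box_bv+O(|\partial b||\partial v|^2). \tag{3.1}
$$
By (2.6) and Grönwall's inequality, for every interval $I\subset J$ and every $t_0\in I$,
$$
\|\partial v\|_{L^\infty(I;L^2)}\lesssim\|\partial v(t_0)\|_{L^2}+\|\Box_bv\|_{L^1(I;L^2)}. \tag{3.2}
$$
If the symbol of a multiplier $P$ is a fixed $C_c^\infty$ function of $\xi/\lambda$, one integration by parts in its kernel gives, for any Lipschitz function $g$,
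$$
\|[P,g]\nabla v\|_{L^2}\lesssim\|\nabla g\|_{L^\infty}\|v\|_{L^2}. \tag{3.3}
$$

**Proposition 3.1** (Energy estimates). *Let $\mathcal E_k=\|W\|_{H^k}+\|\partial_tW\|_{H^{k-1}}$. For $k\ge s$ we have $\sup_J\mathcal E_k\lesssim_k\mathcal E_k(0)$. Moreover, if $P=P_\lambda$ or $P=\lambda^{-1}\nabla P_\lambda$, then*
$$
\|\partial PW\|_{L^\infty(J;L^2)}+\|\Box_aPV\|_{L^1(J;L^2)}\lesssim\lambda^{1-s}. \tag{3.4}
$$

*Proof.* Split $a=a'+a''$ smoothly in frequency, with $a'$ at frequencies at most $\lambda/8$. In $[P,a']\nabla^2V$ we may replace $V$ by $\tilde P_\lambda V$, where $\tilde P_\lambda$ is a wider projection, and apply (3.3). For the other part we use $\|a''\|_{L^\infty}\lesssim m/\lambda$, $\|a''\|_{L^2}\lesssim\lambda^{-1}\|\nabla a''\|_{L^2}$, and
$$
P(a''\nabla^2V)=P\nabla(a''\nabla V)-P(\nabla a''\,\nabla V).
$$
The result is
$$
\|[P,a]\nabla^2V\|_{L^2}\lesssim m\big(\|\tilde P_\lambda\nabla V\|_{L^2}+\|\nabla a''\|_{L^2}\big).
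$$
By Moser's inequalities, $\|\nabla a\|_{H^{k-1}}\lesssim_k\mathcal E_k$, and by (2.3), $\|\Box_aV\|_{H^{k-1}}\lesssim_km^2\mathcal E_k$. Therefore
$$
\Big(\sum_\lambda\lambda^{2k-2}\|\Box_aPV\|_{L^2}^2\Big)^{1/2}\lesssim_km^2\mathcal E_k .
$$
Apply (3.2) to $P_\lambda V$ and $P_\lambda Y$, sum the weighted squares, and bound $\|W\|_{L^2}$ by integrating $\partial_tW$. This gives $\mathcal E_k(t)\lesssim_k\mathcal E_k(0)+|\int_0^tm^2\mathcal E_k|$. Both claims follow from Grönwall's inequality, (2.6) and $\mathcal E_s(0)\lesssim1$. ∎

## 4. Reduction to a Strichartz Estimate

Sections 5 and 6 prove the following estimate.

**Theorem 4.1** (Frequency-localized Strichartz estimate). *Assume (2.4). For all dyadic $\lambda$ and all $v$,*
$$
\|P_\lambda\partial v\|_{L^2(J;L^\infty)}\lesssim\lambda^{1+2\delta}\big(\|\partial v(0)\|_{L^2}+\|\Box_av\|_{L^1(J;L^2)}\big).
$$

*Proof of Theorem 1.1, assuming Theorem 4.1.*

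**Improvement of (2.4).** Apply Theorem 4.1 and (3.4) to the dyadic pieces of $V$, and (F3) to $Y$. Together with Bernstein's inequality and $s=2+4\delta$, this gives
$$
\|P_\lambda\partial W\|_{L^2(J;L^\infty)}\lesssim\min\big(\lambda^{-2\delta},\,T^{1/2}\lambda^{1/2}\big). \tag{4.1}
$$
Multiply by $\lambda^\delta$ and sum in $\lambda$. The sum tends to $0$ with $T$. We fix $T$ so small that (2.4) implies the same bound with $\frac12$ in place of $1$.

**Smooth data.** Consider the set of $\mu\in[0,1]$ for which (2.1) has a solution in $C^\infty(J;H^\infty)$ satisfying (2.4).

- It contains $0$, since then $\phi$ and $\psi$ are free waves and (4.1) follows from (F3).
- It is open, by (F1) and the improvement just proved.
- It is closed, by compactness, since Proposition 3.1 bounds all Sobolev norms uniformly in $\mu$. The $L^2$ norms of $U$ and $\partial_tU$ are controlled by integrating (2.1) in time.

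So the set contains $\mu=1$, and we obtain a smooth solution of (1.1) on $[0,T]$. Estimate (1.2) follows from Proposition 3.1 and the linear equation for $\psi$. The bound on $\partial^3\psi$ follows from (F3). The bound on $\partial\nabla\phi$ follows from (2.4) and (1.2), and the bound on $\partial_t^2\phi$ then follows from (2.2).

**Rough data and uniqueness.** Let $U,\tilde U$ be two solutions with finite norms (1.2)–(1.3), and suppose $U$ satisfies (2.5). Subtracting their equations gives
$$
|\Box_a(U-\tilde U)|\lesssim(1+|\nabla^2\tilde U|)\,|\nabla(U-\tilde U)|+|Y-\tilde Y| .
$$
By (3.1) and Grönwall's inequality, with a constant depending on those norms,
$$
\|\partial(U-\tilde U)\|_{L^\infty L^2}\lesssim\|\partial(U-\tilde U)(0)\|_{L^2}+\|Y-\tilde Y\|_{L^1L^2}. \tag{4.2}
$$
Now mollify the data, enlarging $\mathcal K$ slightly. The resulting smooth solutions exist on a common interval $[0,T]$ and satisfy (1.2)–(1.3) uniformly. By (4.2) and interpolation they converge in $C([0,T];H^{N'})$ for every $N'<N$. The limit solves (1.1) and inherits (1.2), (1.3) and (2.5). Uniqueness follows from (4.2), since $Y$ is determined by the data. ∎

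## 5. Control of the Causal Geometry

### 5.1. Null Graphs and Their Evolution Equations

Write $x=(y,x^3)$ with $y\in\mathbb R^2$, and fix a sign $\pm$. For a slope $q\in\mathbb R^2$ define
$$
\nu=(-q,1),\qquad H=\pm\sqrt{a(\nu,\nu)},\qquad n^j=H^{-1}a^{jk}\nu_k,\qquad\sigma^{AB}=a^{AB}-n^An^B .
$$
These are smooth functions of $(\theta,V,q)$. We put $\beta=\partial H/\partial V$ and note that
$$
\frac{\partial H}{\partial q_A}=-n^A,\qquad\frac{\partial n^A}{\partial q_B}=-\frac{\sigma^{AB}}H. \tag{5.1}
$$
For bounded $q$ we have $|H|\approx1$. The matrix $\sigma$ is then uniformly positive, because $a-n\otimes n$ is nonnegative and its kernel is spanned by $\nu$.

For $|\omega|\le5$ and $r\in\mathbb R$, let $h=h^{\omega,r}(t,y)$ solve
$$
\partial_th=H\big(\theta(t),V(t,y,h),\nabla_yh\big),\qquad h(-T,y)=r+\omega\cdot y .
$$
Its graph $\Sigma=\{x^3=h\}$ is a null hypersurface for $\Box_a$. On $\Sigma$ we evaluate all the functions above at $q=\nabla_yh$. The vector fields
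$$
D_A=\partial_A+h_A\partial_3,\qquad L=\partial_t+n^j\partial_j
$$
are tangent to $\Sigma$; subscripts on $h$ denote derivatives. In the coordinates $(t,y)$ of $\Sigma$ they become $D_A=\partial/\partial y^A$ and $L=\partial_t+n^AD_A$. We call the integral curves of $L$ *rays*. All norms on $\Sigma$ and on its time slices refer to these coordinates.

Put $\underline L=\partial_t-n^j\partial_j$. Since $a-n\otimes n$ annihilates $\nu$, it equals $\sigma^{AB}D_A\otimes D_B$. Writing $\partial^2v$ for the Cartesian Hessian, we get
$$
\Box_av=\partial^2v(L,\underline L)-\sigma^{AB}\partial^2v(D_A,D_B). \tag{5.2}
$$

From now on $f$ denotes any smooth function of $(\theta,W,Dh)$, and
$$
X=(\partial W|_\Sigma,\ D^2h).
$$
Differentiating the equation for $h$ in $y$, $r$ and $\omega$, and using (5.1), gives
$$
Lh_A=\beta\cdot D_AV,\qquad Lh_r=(\beta\cdot\partial_3V)\,h_r,\qquad L\nabla_\omega h=(\beta\cdot\partial_3V)\,\nabla_\omega h. \tag{5.3}
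$$
In particular, $Df=fX$ and $Lf=f\,\partial W+\theta'f$.

**Lemma 5.1** (The renormalized transport equation). *The function $z=\sigma^{AB}h_{AB}-\beta\cdot\underline LV$ vanishes at $t=-T$ and satisfies*
$$
Lz=fXX+fX+\theta'fX. \tag{5.4}
$$

*Proof.* At $t=-T$ we have $D^2h=0$, and $\beta=0$ because $\theta=0$. From (5.3),
$$
Lh_{AB}=\beta\cdot\partial^2V(D_A,D_B)+fXX,\qquad
L(\beta\cdot\underline LV)=\beta\cdot\partial^2V(L,\underline L)+fXX+\theta'fX .
$$
By (5.2), $Lz=-\beta\cdot\Box_aV+fXX+\theta'fX$. Now use (2.3). ∎

### 5.2. Energies along Null Hypersurfaces

This is the only place where the ordering of the two speeds is used.

**Lemma 5.2.** *Suppose $h$ exists on $[-T,t_*]$ with $|Dh|\le6$. Then on $\Sigma$,*
$$
\|\partial W\|_{L^\infty_tL^p_y}+\|D\partial W\|_{L^2_tL^p_y}\lesssim1 .
$$

*Proof.* We have $\sup_{x^3}|v|^p\le p\int|v|^{p-1}|\partial_3v|\,dx^3$ and $2\le2p-2\le6$. So the trace of $v$ on any graph is bounded in $L^p_y$ by $\|v\|_{H^1}$. This gives the first bound.

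For the second, integrate (3.1) over $\{x^3<h\}$. The vector fields $Z_j=\partial_j+H^{-1}\nu_j\partial_t$ span the tangent space of $\Sigma$, and the flux density on $\Sigma$ is
$$
H\mathsf e+\partial_tv\;b(\nu,\nabla v)=\frac H2\Big[b(Zv,Zv)+\Big(1-\frac{b(\nu,\nu)}{a(\nu,\nu)}\Big)(\partial_tv)^2\Big].
$$
For both choices of $b$ we have $b\le a$ by (2.5). Hence
$$
\|Zv\|_{L^2(\Sigma)}\lesssim\|\partial v\|_{L^\infty L^2}+\|\Box_bv\|_{L^1L^2}.
$$
Apply this to $\nabla P_\lambda V$ with $b=a$, and to $\nabla P_\lambda Y$ with $b=c_2^2\,\mathrm{Id}$. By (3.4), $\|Z\nabla P_\lambda W\|_{L^2(\Sigma)}\lesssim\lambda^{-4\delta}$. Time derivatives are recovered from
$$
D_A\partial_tv=H\big(Z_3\partial_Av+h_AZ_3\partial_3v-D_A\partial_3v\big).
$$
Thus $D\partial P_\lambda W$ is $O(\lambda^{-4\delta})$ in $L^2(\Sigma)$. By Bernstein's inequality it is $O(\lambda^{3/2})$ in $L^\infty$. Its $L^2_tL^p_y$ norm is therefore $O(\lambda^{-4\delta(1-\delta)+3\delta/2})=O(\lambda^{-2\delta})$, which is summable. ∎

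### 5.3. Main Estimates for the Null Graphs

**Proposition 5.3.** *The functions $h^{\omega,r}$ exist on $J\times\mathbb R^2$ and are smooth in all variables. Uniformly in $\omega$, $r$ and $t\in J$,*
$$
|Dh-\omega|+|h_r-1|\lesssim T^{1/2},\qquad|D^2h|\lesssim m(t), \tag{5.5}
$$
$$
\|X\|_{L^p}+\|Dh_r\|_{L^p}\lesssim1,\qquad\|z\|_{W^{1,p}}\lesssim T^{-1/2}. \tag{5.6}
$$
*The flow of $L$ between two time slices of $\Sigma$ has differential $\mathrm{Id}+O(T^{1/2})$.*

*Proof.* The method of characteristics gives a solution, smooth also in the parameters, for as long as $Dh$ and $D^2h$ stay bounded. During that time $Dh-\omega$ and its derivatives lie in $L^p$, since they solve transport equations with zero data and $L^p$ sources. By continuity, it suffices to prove the estimates on an interval $[-T,t_*]$ on which
$$
|Dh-\omega|\le1,\qquad\int\|D^2h\|_{L^\infty}\,dt\le1,
$$
because (5.5) and (2.6) improve both assumptions.

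Put $\tilde m=m+\|D^2h\|_{L^\infty}$, $g=\|\partial W|_\Sigma\|_{W^{1,p}}$ and $\zeta=\|z\|_{W^{1,p}}$. Then $\int\tilde m\lesssim1$, and $\int g^2\lesssim1$ by Lemma 5.2. Since $|Dn|\lesssim\tilde m$, the flow of $L$ is uniformly bi-Lipschitz. Hence
$$
\|v(t)\|_{W^{1,p}}\lesssim\int_{-T}^t\|Lv\|_{W^{1,p}}\,dt'\qquad\text{if }v(-T)=0. \tag{5.7}
$$

*Step 1: first derivatives.* By (5.3), both $Dh-\omega$ and $\log h_r$ solve equations $Lv=f\,\partial W$ with zero data. This gives the first bound in (5.5). By Lemma 5.2,
$$
\|f\,\partial W\|_{W^{1,p}}\lesssim g+m\,(1+\|D^2h\|_{L^p}).
$$
So (5.7) and Grönwall's inequality give the first bound in (5.6). By Morrey's inequality, every $f$ is then bounded in $C^\delta(\mathbb R^2)$.

*Step 2: elliptic estimates.* By the definition of $z$,
$$
\sigma^{AB}h_{AB}=z+f\,\partial W,\qquad\sigma^{AB}D_AD_B(h_C-\omega_C)=D_Cz+fD\partial W+fXX .
$$
Apply the first estimate of (F2) to the first equation, and the second estimate to the second. This yields
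$$
\tilde m\lesssim\zeta+m,\qquad\|X\|_{W^{1,p}}\lesssim\zeta+g+m. \tag{5.8}
$$

*Step 3: the estimate for $z$.* Since $Df=fX$, $\|X\|_{L^p}\lesssim1$ and $\|X\|_{L^\infty}\lesssim\tilde m$, equation (5.4) gives
$$
\|Lz\|_{W^{1,p}}\lesssim(\tilde m+T^{-1})\big(\|X\|_{W^{1,p}}+\tilde m\big)\lesssim(\tilde m+T^{-1})(\zeta+g+m).
$$
By (5.8), $\tilde m(g+m)\lesssim(\zeta+m)(g+m)$. Also $\int m(g+m)\lesssim1$ and $\int(g+m)\lesssim T^{1/2}$. So (5.7) gives
$$
\zeta(t)\lesssim T^{-1/2}+\int_{-T}^t(\tilde m+g+T^{-1})\,\zeta\,dt' .
$$
Grönwall's inequality yields $\zeta\lesssim T^{-1/2}\le m$, and then $\tilde m\lesssim m$ by (5.8). The claim about the flow follows from $|Dn|\lesssim m$ and (2.6). ∎

For small $T$ we have $\frac12\le h_r\le2$, so for each $\omega$ the graphs foliate $J\times\mathbb R^3$. Define the optical function $u=u_\omega$ by $u_\omega(t,y,h^{\omega,r}(t,y))=r$. Quantities defined on the leaves now become functions on $J\times\mathbb R^3$. In particular, we write $Q_\omega(t,x)$ for the slope $Dh$ of the leaf through $(t,x)$.

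**Lemma 5.4** (The optical function). *We have $\partial u=h_r^{-1}(-H,\nu)$ and $\partial_3Q_\omega=Dh_r/h_r$. Moreover,*
$$
\Box_au=h_r^{-1}(z-\theta'\partial_\theta H), \tag{5.9}
$$
$$
|Dh^{\omega,r}-Dh^{\omega,r'}|\lesssim\big(m(t)\,|r-r'|\big)^{1/2}. \tag{5.10}
$$

*Proof.* The first two formulas follow from the chain rule, and so does $\partial^2u(D_A,D_B)=-h_{AB}/h_r$. Differentiating the eikonal equation $(\partial_tu)^2=a(\nabla u,\nabla u)$ gives
$$
\partial^2u(L,\underline L)=-h_r^{-1}(\beta\cdot\underline LV+\theta'\partial_\theta H).
$$
Now (5.9) follows from (5.2). For (5.10), apply $\|Dv\|_{L^\infty}^2\lesssim\|v\|_{L^\infty}\|D^2v\|_{L^\infty}$ to $v=h^{\omega,r}-h^{\omega,r'}$ and use (5.5). ∎

### 5.4. Dependence on the Direction

**Proposition 5.5.** *For each $(t,x)$, the map $\omega\mapsto Q_\omega(t,x)$ is within $O(T^{1/2})$ of the identity in $C^1$. Moreover, for $t_1\ne t_2$ and $\varepsilon>0$,*
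$$
\big|\{|\omega|\le4:\ |u_\omega(t_1,x_1)-u_\omega(t_2,x_2)|\le\varepsilon\}\big|\lesssim\frac{\varepsilon}{|t_1-t_2|}. \tag{5.11}
$$

*Proof.* Let $k=h^{\omega,r(\omega)}$ be the leaf through $(t_1,x_1)$, and let $y=\gamma_\omega(t)$ be its ray through that point. Let $\pi(t,y)\in\mathbb R^2$ be the position at time $-T$ of the ray of this leaf through $(t,y)$.

By (5.3), $\nabla_\omega h/h_r$ is constant along rays, and it equals $y$ at $t=-T$. So it equals $\pi$. Since $k(t_1,y_1)$ does not depend on $\omega$, we find
$$
\nabla_\omega k(t,y)=h_r\,\big(\pi(t,y)-\pi(t,\gamma_\omega(t))\big). \tag{5.12}
$$
By Proposition 5.3, $D\pi=\mathrm{Id}+O(T^{1/2})$. Hence, along $\gamma_\omega$,
$$
\nabla_\omega k=0,\qquad D\nabla_\omega k=\mathrm{Id}+O(T^{1/2}).
$$
Taking $t=t_1$ and using (5.5) proves the first claim.

Next differentiate $\dot\gamma^A_\omega=n^A$ in $\omega$. By (5.1), (5.5) and the last display,
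$$
\tfrac d{dt}\nabla_\omega\gamma=O(m)\,\nabla_\omega\gamma-H^{-1}\sigma+O(T^{1/2}),\qquad\nabla_\omega\gamma(t_1)=0 .
$$
We may assume $d=t_2-t_1>0$. Then $\nabla_\omega\gamma(t_2)=-\int_{t_1}^{t_2}H^{-1}\sigma\,dt+O(T^{1/2}d)$. With $\pm$ the sign of $H$, put
$$
\Psi(\omega)=\pm\frac{y_2-\gamma_\omega(t_2)}d,\qquad\Phi(\omega)=\pm\frac{k(t_2,y_2)-x_2^3}d .
$$
Since $\sigma$ is uniformly positive, and by (5.12), there is $c>0$ such that, on $|\omega|\le5$,
$$
|\Psi'|\lesssim1,\qquad\xi\cdot\Psi'\xi\ge c|\xi|^2\quad(\xi\in\mathbb R^2),\qquad|\nabla\Phi-\Psi|\lesssim T^{1/2}|\Psi| .
$$
The set in (5.11) is contained in $\{|\Phi|\le2\varepsilon/d\}$.

The map $\Psi$ is bi-Lipschitz. For $|\omega_1|\le4$, its range contains the disc $B$ of radius $c$ about $\Psi(\omega_1)$. On $B$, the function $\tilde\Phi=\Phi\circ\Psi^{-1}$ satisfies, for small $T$,
$$
\xi\cdot\nabla\tilde\Phi(\xi)=\nabla\Phi\cdot(\Psi')^{-1}\xi\gtrsim|\xi|^2 .
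$$
In polar coordinates this says $\partial_\varrho\tilde\Phi\gtrsim\varrho$. Each half-line from the origin meets $B$ in an interval. So the integral of $\varrho\,d\varrho$ over the part of this interval where $|\tilde\Phi|\le2\varepsilon/d$ is $O(\varepsilon/d)$. Integrating in the angle gives
$$
|B\cap\{|\tilde\Phi|\le2\varepsilon/d\}|\lesssim\varepsilon/d .
$$
A bounded number of the sets $\Psi^{-1}(B)$ cover $\{|\omega|\le4\}$, and (5.11) follows. ∎

## 6. Proof of the Strichartz Estimate

### 6.1. Choice of Parameters and Partition of the Time Interval

Put
$$
\eta=\lambda^{-\delta/2},\qquad\kappa=\eta^5T,\qquad\rho=(\kappa/\lambda)^{1/2},\qquad\Lambda=(\log\lambda)^{1/2},\qquad M(t)=1+\kappa m(t).
$$
Bernstein's inequality and (3.2) give Theorem 4.1 with the factor $T^{1/2}\lambda^{3/2}$. This suffices if $\lambda$ is bounded or if $T\lambda\le\eta^{-7}$. So we assume that $\lambda$ is large and $T\lambda>\eta^{-7}$. Then
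$$
(\lambda\rho)^{-1}\le\eta,\qquad\rho^\delta\le\eta. \tag{6.1}
$$

Cover $J$ by $O(\eta^{-6})$ subintervals of length $\eta^6T$, and let $I$ be one of them. Choose $t_0\in I$ with $m(t_0)\lesssim|I|^{-1/2}$, which is possible by (2.6). Then
$$
\kappa m(t_0)\lesssim\eta^2,\qquad\int_I\frac{M^2}\kappa\,dt\lesssim\frac{|I|}\kappa+\kappa\lesssim\eta. \tag{6.2}
$$

### 6.2. Wave Packets

For each sign, packets are labelled by $\alpha=(x_0,q)\in\mathbb R^3\times\{|q|\le3\}$, with Lebesgue measure $d\alpha$. By Proposition 5.5 there is a unique $\omega$ with $Q_\omega(t_0,x_0)=q$. It satisfies $|\omega|\le4$, and $d\alpha\approx dx_0\,d\omega$. Let $r=u_\omega(t_0,x_0)$, and let $y=\gamma(t)$ be the ray of this leaf through $(t_0,x_0)$. Define the plate
$$
R_\alpha(t)=\{x:\ |y-\gamma(t)|\le\rho,\ \ |u_\omega(t,x)-r|\le4/\lambda\}.
$$
Its diameter is $O(\rho)$, and its volume is $O(\upsilon)$, where $\upsilon=\rho^2/\lambda$. For fixed $\omega$ and $t$, the map $x_0\mapsto(\gamma(t),r)$ is a diffeomorphism with Jacobian $\approx1$, by Proposition 5.3. Hence
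$$
|\{x_0:\ x\in R_\alpha(t)\}|\lesssim\upsilon\qquad\text{for fixed }\omega,t,x. \tag{6.3}
$$

Let $q_\alpha(t)=Dh^{\omega,r}(t,\gamma(t))$ be the slope at the centre of the plate. By (5.5) and (5.10), on $R_\alpha(t)$,
$$
|Q_\omega-q_\alpha(t)|\lesssim m\rho+\Big(\frac m\lambda\Big)^{1/2}=\frac{\kappa m+(\kappa m)^{1/2}}{\lambda\rho}\lesssim\tau,\qquad\text{where }\tau:=\frac M{\lambda\rho}. \tag{6.4}
$$

For a function $E$ on $R_\alpha(t)$, define
$$
[E]=\sup|E|+\sup_{r'}\|DE\|_{L^2(R_\alpha(t)\cap\{u_\omega=r'\},\,dy)} .
$$
This norm is submultiplicative. Its second term is bounded by a constant times $\rho\sup|DE|$, and also by a constant times $\rho^\delta\sup_{r'}\|DE\|_{L^p}$. So Proposition 5.3 and (6.4) give
$$
[f]+[h_r^{-1}]\lesssim1,\qquad[z]\lesssim T^{-1/2},\qquad[n-n_\alpha]+[H-H_\alpha]\lesssim\tau, \tag{6.5}
$$
where $n_\alpha(t)$ and $H_\alpha(t)$ are the values of $n$ and $H$ at the centre of the plate.

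Fix even, nonnegative functions $\varphi\in C_c^\infty(\{|y|<1\})$ and $\chi\in C_c^\infty((-\frac14,\frac14))$, each with integral $1$. The wave packet is
$$
w_\alpha=\varphi_\alpha\,\chi(\lambda\tilde u),\qquad\varphi_\alpha=\varphi\Big(\frac{y-\gamma(t)}\rho\Big),\qquad\tilde u=h^{\omega,u_\omega(t,x)}(t_0,y_0)-x_0^3 .
$$
Thus $\tilde u$ is a function of $u_\omega$ alone, with derivative in $[\frac12,2]$, and it vanishes on the central leaf. In particular, $w_\alpha(t)$ is supported in $R_\alpha(t)$.

For $c\in L^2(d\alpha)$ and a family of functions $E_\alpha$, we write
$$
\mathcal S(c,E)=\frac{\lambda^2}\rho\int c(\alpha)E_\alpha\,d\alpha,\qquad\|c\|=\|c\|_{L^2(d\alpha)} .
$$

### 6.3. Almost Orthogonality

Let $S$ be the Fourier multiplier with symbol $S(\xi)=|\xi|/(\lambda+|\xi|)$, and write $\xi=(\xi',\xi_3)$.

**Lemma 6.1** (Bessel inequality). *Fix $t\in I$. If each $E_\alpha$ is smooth, is supported in $R_\alpha(t)$, and satisfies $[E_\alpha]\le1$, then*
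$$
\|S\,\mathcal S(c,E)\|_{L^2}\lesssim M(t)\,\Lambda\,\|c\| .
$$

*Proof.* Divide the plane of slopes into squares of side $\tau$. Group the labels into classes $\Theta$ according to the square that contains $q_\alpha(t)$. Let $q_\Theta$ be one of the slopes that occur in the class, so that $|q_\Theta|\le6$. Put $F_\Theta=\int_\Theta cE_\alpha\,d\alpha$.

If $\alpha\in\Theta$ and $x\in R_\alpha(t)$, then $|Q_\omega(t,x)-q_\Theta|\lesssim\tau$ by (6.4). For fixed $x$, Proposition 5.5 confines $\omega$ to a set of measure $O(\tau^2)$. By (6.3) and the Cauchy–Schwarz inequality, any functions $E'_\alpha$ supported in $R_\alpha(t)$ therefore satisfy
$$
\Big\|\int_\Theta cE'_\alpha\,d\alpha\Big\|_{L^2}\lesssim\tau\upsilon^{1/2}\,\|c\|_{L^2(\Theta)}\,\sup_\alpha\|E'_\alpha\|_{L^2}. \tag{6.6}
$$

For $\alpha\in\Theta$ we have the identity
$$
(\nabla_y+q_\Theta\partial_3)E_\alpha=\big\{DE_\alpha+(\partial_3Q_\omega)E_\alpha\big\}-\partial_3\big\{(Q_\omega-q_\Theta)E_\alpha\big\}.
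$$
By Lemma 5.4 and (5.6), the first expression in braces is bounded in $L^2(dy)$ on each leaf. So its norm in $L^2(\mathbb R^3)$ is $\lesssim\lambda^{-1/2}\le\lambda\tau\upsilon^{1/2}$. The second expression in braces has norm $\lesssim\tau\upsilon^{1/2}$, and $\|E_\alpha\|_{L^2}\lesssim\upsilon^{1/2}$. Applying (6.6) to these three families and using Plancherel's theorem, we get
$$
\|b_\Theta\hat F_\Theta\|_{L^2}\lesssim\tau^2\upsilon\,\|c\|_{L^2(\Theta)},\qquad b_\Theta(\xi):=\tau+\frac{|\xi'+q_\Theta\xi_3|}{\lambda+|\xi|}.
$$

Since $S(\xi)\le1$,
$$
\sum_\Theta\frac{S(\xi)^2}{b_\Theta(\xi)^2}\le\sum_\Theta\Big(\tau+\frac{|\xi'+q_\Theta\xi_3|}{|\xi|}\Big)^{-2}\lesssim\tau^{-2}\log(2+\tau^{-1})\lesssim\tau^{-2}\Lambda^2 .
$$
To check the middle inequality, note that there are $O(1+\tau^{-2})$ classes. If $|\xi_3|\le|\xi|/20$, each term is $O((1+\tau)^{-2})$. Otherwise each term is $O\big((\tau+|q_\Theta+\xi'/\xi_3|)^{-2}\big)$, and we sum over a bounded part of a planar grid of mesh $\tau$.

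The Cauchy–Schwarz inequality in $\Theta$ now gives $\|S\sum_\Theta F_\Theta\|_{L^2}\lesssim\tau\upsilon\Lambda\|c\|$. Finally, $\tau\upsilon=M\rho/\lambda^2$. ∎

### 6.4. Estimates for the Parametrix

**Lemma 6.2.** *Let $w=\mathcal S(c,w_\alpha)$. For $t\in I$,*
$$
\|\nabla w(t)\|_{L^2}\lesssim\lambda M\Lambda\|c\|,\qquad\|S\,\Box_aw(t)\|_{L^2}\lesssim\lambda\frac{M^2}\kappa\Lambda\|c\| .
$$
*Moreover, $\|\partial w\|_{L^2(I;L^\infty)}\lesssim\lambda^2\Lambda\|c\|$.*

*Proof.* Write $\chi(\lambda\tilde u)=\Xi(u_\omega)$. Since $Du_\omega=0$, we have $[\Xi]\lesssim1$ and $[\Xi']\lesssim\lambda$. By Lemma 5.4 and (6.5), $[w_\alpha]\lesssim1$ and $[\partial w_\alpha]\lesssim\lambda$. The first bound follows from Lemma 6.1, because $\|\nabla w\|_{L^2}\le\|S\nabla w\|_{L^2}+\lambda\|Sw\|_{L^2}$.

The eikonal equation removes the term of $\Box_aw_\alpha$ that contains $\Xi''$. By Lemma 5.4,
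$$
\Box_aw_\alpha=\Xi\,\Box_a\varphi_\alpha+\Xi'h_r^{-1}\big((z-\theta'\partial_\theta H)\varphi_\alpha-2H\,L\varphi_\alpha\big). \tag{6.7}
$$
We have $\dot\gamma^A=n_\alpha^A$ and $|\ddot\gamma|\le|Ln|\lesssim m+T^{-1}\le M/\kappa$. Hence
$$
[\Box_a\varphi_\alpha]\lesssim\rho^{-2}+\rho^{-1}M/\kappa\lesssim\lambda M/\kappa .
$$
Also $L\varphi_\alpha=(n^A-n^A_\alpha)\partial_A\varphi_\alpha$, so $[L\varphi_\alpha]\lesssim\tau/\rho=M/\kappa$ by (6.5). Finally, $[z]+|\theta'|\lesssim T^{-1}\le1/\kappa$. Thus $[\Box_aw_\alpha]\lesssim\lambda M/\kappa$, and Lemma 6.1 gives the second bound.

For the third, recall that $|\partial w_\alpha|\lesssim\lambda\mathbf 1_{R_\alpha(t)}$. It therefore suffices to show that, for every measurable curve $x(t)$, the operator
$$
\mathcal Tc(t)=\frac{\lambda^2}\rho\int c(\alpha)\,\mathbf 1_{R_\alpha(t)}(x(t))\,d\alpha
$$
has norm $O(\lambda\Lambda)$ from $L^2(d\alpha)$ to $L^2(I)$. If $x(t_i)\in R_\alpha(t_i)$ for $i=1,2$, then the values of $u_\omega$ at these two points differ by at most $8/\lambda$. By (5.11) and (6.3), the kernel of $\mathcal T\mathcal T^*$ is at most a constant times
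$$
\frac{\lambda^4}{\rho^2}\cdot\frac{\upsilon}{1+\lambda|t_1-t_2|}=\frac{\lambda^3}{1+\lambda|t_1-t_2|}.
$$
Schur's test gives $\|\mathcal T\mathcal T^*\|\lesssim\lambda^2\Lambda^2$. ∎

### 6.5. Matching the Cauchy Data

Let $\Gamma=\{|\xi'|\le2|\xi_3|,\ \lambda/8\le|\xi_3|\le4\lambda\}$. Let $\Pi$ be a multiplier whose symbol is bounded and supported in $\Gamma$.

**Lemma 6.3.** *Suppose $\|\partial v(t_0)\|_{L^2}\le1$. Then there is $w=\sum_\pm\mathcal S(c^\pm,w^\pm_\alpha)$, built from the packets of both signs, with*
$$
\|c^\pm\|\lesssim\lambda^{-1},\qquad\|\partial\,\Pi(v-w)(t_0)\|_{L^2}\lesssim\eta\Lambda .
$$

*Proof.* We work at $t=t_0$, where $M\lesssim1$. Put $\ell=x^3-x_0^3-q\cdot(y-y_0)$, and define the flat packet $w^\flat_\alpha=\varphi_\alpha\chi(\lambda\ell)$. It does not depend on the sign. We claim that it is supported in $R_\alpha(t_0)$ and that
$$
[w_\alpha-w_\alpha^\flat]\lesssim\eta,\qquad[\partial_tw_\alpha+H_\alpha\partial_3w^\flat_\alpha]\lesssim\lambda\eta. \tag{6.8}
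$$

On each leaf, $\ell-\tilde u$ vanishes at $y=y_0$. Its tangential gradient is $Q_\omega-q$, which is $O(\eta/(\lambda\rho))$ on $R_\alpha(t_0)$ by (6.4) and (6.2). In particular, $|\ell|\lesssim\eta/\lambda$ on the central leaf of the plate, which gives the claim about the support. Since $D\tilde u=0$, we also get
$$
[\chi(\lambda\tilde u)-\chi(\lambda\ell)]+[\chi'(\lambda\tilde u)-\chi'(\lambda\ell)]\lesssim\eta .
$$
This proves the first bound in (6.8). Next,
$$
\partial_tw_\alpha=\partial_t\varphi_\alpha\,\chi(\lambda\tilde u)-\lambda H\,\frac{h_r(t_0,y_0)}{h_r(t_0,y)}\,\varphi_\alpha\chi'(\lambda\tilde u),
$$
where both values of $h_r$ are taken on the leaf through $(t_0,x)$. By (6.1), the first term has norm $\lesssim\rho^{-1}\le\lambda\eta$. By (5.6) and Morrey's inequality, the quotient differs from $1$ by $\lesssim\rho^\delta\le\eta$ in the norm $[\cdot]$. By (6.5), $[H-H_\alpha]\lesssim\eta$. This proves (6.8).

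We now expand the data in flat packets. The Fourier transform of $\mathcal S(c,w^\flat)$ is $\int\hat c(\xi,q)B_q(\xi)\,dq$, where $\hat c$ is the transform of $c$ in $x_0$ and
$$
B_q(\xi)=\lambda\rho\;\hat\varphi\big(\rho(\xi'+q\xi_3)\big)\,\hat\chi(\xi_3/\lambda).
$$
We have $\hat\varphi\ge\frac12$ on the unit disc and $\hat\chi\ge\frac12$ on $[-4,4]$. Hence $\int_{|q|\le3}B_q(\xi)^2\,dq\gtrsim1$ for $\xi\in\Gamma$. So any $g\in L^2$ with spectrum in $\Gamma$ equals $\mathcal S(c,w^\flat)$ for some $c$ with $\|c\|\lesssim\|g\|_{L^2}$: take $\hat c=\hat gB_q/\int B_{q'}^2\,dq'$.

We can therefore choose $c^{(0)},c^{(1)}$ of norm $O(\lambda^{-1})$ such that
$$
\Pi v(t_0)=\Pi\,\mathcal S(c^{(0)},w^\flat),\qquad\Pi\,\partial_tv(t_0)=\Pi\,\mathcal S(c^{(1)},\partial_3w^\flat).
$$
Set $c^\pm=\frac12\big(c^{(0)}-c^{(1)}/H^\pm_\alpha\big)$. At $t_0$ we have $H^-_\alpha=-H^+_\alpha$, so $\sum_\pm c^\pm=c^{(0)}$ and $-\sum_\pm H_\alpha^\pm c^\pm=c^{(1)}$. The lemma follows from (6.8) and Lemma 6.1, since $S(\xi)\approx1$ and $|\xi|\lesssim\lambda$ on $\Gamma$. ∎

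### 6.6. Proof of Theorem 4.1

Write $P_\lambda$ as a sum of three smooth multipliers, the $i$-th supported where $|\xi_i|\ge|\xi|/2$. Since the coordinates may be permuted, it suffices to treat the one with $i=3$. Call it $P$. Choose $\Pi$ with $P\Pi=P$ whose symbol is a fixed smooth function of $\xi/\lambda$ supported in $\Gamma$.

Let $K$ be the best constant such that
$$
\|P\partial v\|_{L^2(I;L^\infty)}\le K\|\partial v(t_0)\|_{L^2}
$$
for all finite-energy solutions of $\Box_av=0$ on $I$. It is finite by Bernstein's inequality and (3.2). By Duhamel's formula and (3.2), every function $e$ satisfies
$$
\|P\partial e\|_{L^2(I;L^\infty)}\lesssim K\big(\|\partial e(t_0)\|_{L^2}+\|\Box_ae\|_{L^1(I;L^2)}\big). \tag{6.9}
$$

Take a solution $v$ with $\|\partial v(t_0)\|_{L^2}=1$. Let $w$ be given by Lemma 6.3, and put $e=\Pi(v-w)$. Then $\|\partial e(t_0)\|_{L^2}\lesssim\eta\Lambda$, and
$$
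\Box_ae=[\Box_a,\Pi](v-w)-\Pi\,\Box_aw .
$$
By (3.2), (3.3), Lemma 6.2, the inequality $m\le M/\kappa$ and (6.2),
$$
\|\Box_ae\|_{L^1(I;L^2)}\lesssim\Lambda\int_I\Big(mM+\frac{M^2}\kappa\Big)dt\lesssim\eta\Lambda .
$$
We have $Pv=Pw+Pe$, and $P$ is bounded on $L^\infty$. So Lemma 6.2 and (6.9) give
$$
K\lesssim\lambda\Lambda+\eta\Lambda K .
$$
Since $\eta\Lambda\to0$ as $\lambda\to\infty$, we conclude that $K\lesssim\lambda\Lambda$.

Finally, sum the squares over the $O(\eta^{-6})$ intervals and use (3.2). For solutions of $\Box_av=0$ on $J$, this gives
$$
\|P_\lambda\partial v\|_{L^2(J;L^\infty)}\lesssim\eta^{-3}\lambda\Lambda\,\|\partial v(0)\|_{L^2}\lesssim\lambda^{1+2\delta}\|\partial v(0)\|_{L^2}.
$$
Duhamel's formula and (3.2) extend this to general $v$. This proves Theorem 4.1, and with it Theorem 1.1. ∎

**Remark 6.4.** Section 4 of [2] also considers a model system, not known to come from elasticity, in which $\psi$ solves its own quasilinear wave equation with a strictly slower metric $b(\nabla\psi)$. Theorem 1.1 does not need this case, so we only indicate the changes.

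One solves for $\psi$ first. It has a derivative to spare, so the estimates of [16] for $\partial^2b\in L^1L^\infty$ replace (F3). Then $V=(\nabla\phi,\nabla\psi)$ satisfies the first equation of (2.3) with $Y=\partial\nabla\psi$. To cut this equation off, multiply its right side by $\theta$ and replace its metric $a$ by $\theta a+(1-\theta)C\,\mathrm{Id}$, with $C$ large. Sections 5 and 6 use the equation for $Y$ only in Lemma 5.2, whose flux estimate holds for any uniformly positive Lipschitz $b\le a$.
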